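# Generalized Cosmic Chaplygin Gas with or without Interaction: Number of Transitions and the Phantom Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A flat Universe containing generalized cosmic Chaplygin gas (GCCG) and a fluid with $p_r=\gamma\rho_r$, $0\le\gamma\le1$, is considered, with the coupling of strength $\epsilon$ introduced by Chakraborty, Debnath and Chakraborty. For $\alpha\ge0$ and $C>0$ the model is solved for every $w<0$, $w\neq-1$, and its expansion histories are classified analytically. The deceleration parameter changes sign either once or three times, and an exact criterion separates the two cases. There is at most one phantom epoch. Solutions with such an epoch exist if and only if $\epsilon>0$ and $\alpha+w(1+\alpha)>\gamma(1-\epsilon)$. All these bounds are attained. The parameter values previously reported to give a phantom era and repeated transitions are shown to give neither.

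## I. Introduction

Distances to type Ia supernovae show that the cosmic expansion is speeding up [1, 2]. Among the fluids proposed to explain this, the Chaplygin gas [3] and its generalization [4] are economical, since one component acts first as dark matter and later as dark energy. González-Díaz [5] enlarged this family to the GCCG, with equation of state

$$p=-\rho^{-\alpha}\left[C+(\rho^{1+\alpha}-C)^{-w}\right],\qquad w<0 .\tag{1}$$

Such models are commonly compared through the deceleration parameter $q=-\ddot a/(aH^2)$, where $H=\dot a/a$, and the statefinder pair [6]

$$r=\frac{\dddot a}{aH^3},\qquad s=\frac{r-1}{3(q-\frac12)} .\tag{2}$$

Chakraborty, Debnath and Chakraborty [7] coupled the GCCG to radiation. They reduced the problem to an integral and evaluated it for three special choices of $w$. From four plotted $\{r,s\}$ curves they inferred phantom excursions and several changes between deceleration and acceleration. The GCCG was later coupled to dark matter, with a different interaction, in loop quantum cosmology [8] and on branes [9], largely by numerical methods.

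For the ordinary Chaplygin gas, phantom crossing caused by interaction has been found numerically [10], analysed near the crossing time [11], and obtained in an exactly solvable model [12]. Transient and repeated acceleration are known in other interacting models [13, 14]. To our knowledge, neither the possible number of transitions nor the condition for a phantom epoch has been determined for the model of [7].

Here we determine both, with radiation replaced by any fluid between dust and stiff matter. Section II sets up the model and section III counts the transitions. Sections IV and V treat the mixture without and with interaction, and section VI discusses the results.

Two of our tools have precedents. Working with an equation for the total density follows Chimento [15]. Descartes' rule of signs was applied to phantom crossings of holographic models in [16], and a root count for $q$ in a brane model appears in [17].

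## II. Mixture of GCCG and a Barotropic Fluid

Take a spatially flat FRW Universe with $8\pi G=c=1$, so that $3H^2=\rho_{tot}=\rho+\rho_r$. A prime denotes $d/d\ln a$. With $\nu=3(1+\gamma)$, the balance equations of [7] are

$$\rho'+3(\rho+p)=-3\delta,\qquad \rho_r'+\nu\rho_r=3\delta,\qquad \delta=\epsilon\,\rho^{-\alpha}(\rho^{1+\alpha}-C)^{-w}.\tag{3}$$

Radiation corresponds to $\gamma=\frac13$. Put

$$n=1+\alpha,\quad m=-w,\quad \kappa=1-\epsilon,\quad \beta=nm-\alpha,\quad \mu=3n(1-m)=3(1-\beta).$$

The variable $x=\rho^n-C$ obeys $x'=-3n(x-\kappa x^m)$. Hence, as in [7],

$$x^{1-m}=\kappa+Ba^{-\mu},\qquad \rho_r=a^{-\nu}\Big[\rho_0+3\int_0^a u^{\nu-1}\delta(u)\,du\Big].\tag{4}$$

Throughout the paper we assume

$$\alpha\ge0,\quad C>0,\quad w<0,\quad w\ne-1,\quad 0\le\gamma\le1,\quad 0\le\epsilon<1,\quad B>0,\quad\rho_0>0.\tag{5}$$

The sign of $B$ is that of [5, 7]. A negative $\rho_0$ would make $\rho_r$ negative at early times.

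Let $x_*=\kappa^{1/(1-m)}$, and let a star denote values at $x=x_*$. There are two regimes.

- For $m<1$ we have $\beta<1$, and $x$ decreases from $\infty$ to $x_*$. At early times $\rho\propto a^{-3}$, while $p$ and $\delta$ are $O(a^{-3\beta})$.
- For $m>1$ we have $\beta>1$, and $x$ decreases from $x_*$ to $0$. The gas starts at finite density rather than as dust, like the transient gas of [18].

The integral in (4) converges in both regimes. Since $\delta\le x^{\beta/n}$, dominated convergence shows that the densities and pressures at fixed $a$ are continuous down to $C=0$ and $\rho_0=0$. For $m<1$ they are also continuous down to $\kappa=0$.

Define

$$y=\frac Cx,\qquad v=\frac{y}{1+y},\qquad \zeta=x^{m-1},\qquad z=\kappa\zeta=\frac{\kappa}{\kappa+Ba^{-\mu}}\in(0,1).$$

Equations (1) and (3) give

$$\rho+p=\rho(1-v)(1-\zeta),\qquad \rho'=-3\rho(1-v)(1-z),\qquad c_s^2\equiv\frac{dp}{d\rho}=-\beta\zeta-\alpha v(\zeta-1).\tag{6}$$

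Adding the two balance equations eliminates $\delta$:

$$\rho_{tot}'+\nu\rho_{tot}=T,\qquad T=3(\gamma\rho-p)>0 .\tag{7}$$

The logarithmic decay rates of $\rho_{tot}$ and $T$ are

$$\sigma=-\frac{\rho_{tot}'}{\rho_{tot}}=\nu-\frac{T}{\rho_{tot}},\qquad \ell=-\frac{T'}{T}=\frac{3(1-z)(\gamma-c_s^2)}{\gamma+(1+\gamma)y+\zeta}.\tag{8}$$

Differentiation gives $\sigma'=(\nu-\sigma)(\ell-\sigma)$, and (2) becomes

$$q=\frac\sigma2-1,\qquad r=1+\frac{3\gamma\sigma-\ell(\nu-\sigma)}2,\qquad s=\frac{2(r-1)}{3(\sigma-3)} .\tag{9}$$

By a *transition* we mean a sign change of $q$, that is, a crossing of $\sigma=2$. A *dust crossing* is a crossing of $\sigma=3$, where the denominator of $s$ vanishes. The expansion is *phantom* when $\sigma<0$, which is equivalent to $\rho_{tot}+p_{tot}<0$ and to $\dot H>0$.

As $a\to0$ we have $a^\nu T\to0$ and $a^\nu\rho_{tot}\to M>0$, so $\sigma\to\nu$. Here $M=\rho_0$, except that $M=\rho_0+B^{3/\mu}$ when $\gamma=0$ and $m<1$. As $a\to\infty$, $T$ has a positive limit and $\ell\to0$. By (7), $\rho_{tot}\to T(\infty)/\nu$. Every solution therefore approaches de Sitter space, with $(q,r,s)\to(-1,1,0)$.

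Finally, apply $d/d\ln a+\lambda$ to (7), with $\lambda$ constant, and integrate. This gives

$$a^\nu\rho_{tot}\,(\lambda-\sigma)=F_\lambda(a)-(\nu-\lambda)M,\qquad F_\lambda(a)=\int_0^a u^{\nu-1}\,T\,(\lambda-\ell)\,du .\tag{10}$$

The function $F_\lambda$ is independent of $\rho_0$, and its slope has the sign of the elementary function $\lambda-\ell$.

## III. Number of Transitions

By (8), $\ell$ has the sign of

$$S(x)=(C+x)(\gamma-c_s^2)=\gamma x+\beta x^m+(\gamma-\alpha)C+nmCx^{m-1}.\tag{11}$$

Likewise $\lambda-\ell$ has the sign of

$$g=(1+y)\,[\gamma+(1+\gamma)y+\zeta]\,(\lambda-\ell)=Ly^2+yP+Q ,\tag{12}$$

where $L=\lambda(1+\gamma)$ and

$$Q=\lambda(\gamma+\zeta)-3(1-\kappa\zeta)(\gamma+\beta\zeta),\qquad E=3\alpha(1-\kappa\zeta)(\zeta-1),\qquad P=Q+L-E .$$

We write $D=x\,d/dx$ and treat the two regimes separately.

**(i) $-1<w<0$.** Let $\lambda=2$ or $3$. Since $z<1$ on $x>x_*$, we may expand

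$$\frac{x^2g}{1-z}=\lambda(C+x)\,[\gamma x+(1+\gamma)C+x^m]\sum_{k\ge0}\kappa^kx^{-k(1-m)}-3xS(x).\tag{13}$$

We use the rule of signs for series [19]. A nonzero series of decreasing real powers of $x$, absolutely convergent for $x>x_*$, has no more zeros there than its coefficients have sign changes. Indeed, dividing by a power that lies between two blocks of opposite sign and differentiating removes one sign change. By Rolle's theorem it removes at most one zero.

In (13) only the powers $x^2$, $x^{1+m}$, $x$ and $x^m$ can receive negative contributions. The first two are the highest powers present, and the coefficient of $x^2$ is $\gamma(\lambda-3)\le0$. The coefficient of $x$ is at least $C[\lambda(1+2\gamma)-3\gamma+3\alpha]>0$. In decreasing order of exponent the signs are therefore

$$(-\text{ or }0),\quad \text{any},\quad +,\dots,+,\quad \text{any},\quad +,\ +,\dots$$

So $\lambda-\ell$ has at most three zeros. It is positive at late times.

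**(ii) $w<-1$.** Put $\theta=m-1>0$. We first show that every stationary point of $\ell$ with value $\lambda\in(0,3]$ is a strict maximum. At such a point $g=Dg=0$, and we must prove $D^2g>0$.

Let a subscript $1$ on $P,Q,E$ denote the action of $\zeta\,d/d\zeta$. Since $Dy=-y$ and $D\zeta=\theta\zeta$,

$$Dg=-2Ly^2-yP+\theta(yP_1+Q_1),$$

$$D^2g=4Ly^2+yP-2\theta yP_1+\theta^2(yP_1+Q_1+V),$$

where $V=6\kappa(nmy+\beta)\zeta^2>0$. Also

$$Q_1=Q+U,\qquad U=\gamma(3-\lambda)+3\kappa\beta\zeta^2>0 .$$

The conditions $g=Dg=0$ give $\theta(yP_1+U)=(2+\theta)Ly^2+(1+\theta)yP$. With their help $D^2g$ takes the two forms

$$D^2g=2\theta U-(1+\theta)yP+\theta^2V=(2+\theta)Ly^2-\theta yP_1+\theta U+\theta^2V.\tag{14}$$

Suppose that $D^2g\le0$. Then $(1+\theta)yP>2\theta U$ and $\theta P_1>(2+\theta)Ly$, so

$$P>0,\qquad P_1>0,\qquad PP_1>2LU.\tag{15}$$

Moreover $g=0$ forces $Q<0$, and hence $Q_1<U$. There are two possibilities.

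*Case $\zeta\le1$.* Here $E_1=3\alpha\zeta(1+\kappa-2\kappa\zeta)\ge0$, so $P_1<U$. The quadratic $P$ is convex and is increasing at $\zeta$. Therefore
$$P\le P|_{\zeta=1}=2L-3\epsilon(\gamma+\beta)\le2L,$$
which contradicts (15).

*Case $\zeta>1$.* Here $E\ge0$ and $P+E<L$, so $P<L$ and $PE<L^2/4$. From $Q<0$ and $\beta>1$ we get $\lambda<3\beta(1-z)$. Since $U\ge3\beta z$,
$$-E_1\le\frac{zE}{1-z}\le\frac{3\beta zE}{\lambda}\le\frac{UE}{\lambda}.$$
Thus $PP_1<LU\,[1+(1+\gamma)/4]<2LU$, which again contradicts (15).

Hence $\ell$ has no local minimum with value in $(0,3]$. For $m>1$ the function $S$ is strictly increasing, so $\{\ell>0\}$ is an interval. If $\{\ell>\lambda\}$ were disconnected for some $\lambda\in(0,3]$, there would be a local minimum with value in $(0,\lambda]$ between two of its components. So this set is empty or a single interval. It stays away from $a=0$ and $a=\infty$, because $\ell\to0$ at both ends.

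We can now combine (i) and (ii) for $\lambda=2,3$. Apart from a possible initial interval starting at $a=0$, there is at most one interval $(a_1,a_2)$ on which $F_\lambda$ decreases. On the initial interval $F_\lambda$ is negative, and $F_\lambda\to\infty$ as $a\to\infty$. Equation (10) then gives our first result.

**Result 1.** *Under (5), the Universe makes either one or three transitions. It makes three if and only if the interval $(a_1,a_2)$ for $\lambda=2$ exists and*

$$F_2(a_2)<(1+3\gamma)M<F_2(a_1).\tag{16}$$

*For $\gamma>0$ there are likewise one or three dust crossings. There are three if and only if the interval for $\lambda=3$ exists and $F_3(a_2)<3\gamma M<F_3(a_1)$.*

## IV. Without Interaction

For $\epsilon=0$ we have $\zeta=z<1$. Then $\rho+p>0$ by (6), and the expansion is never phantom.

**(i) $-1<w<0$.** Both $v$ and $z$ increase with $a$, and hence so does $W=-p/\rho=1-(1-v)(1-z)$. By (6), $a^\nu\rho$ also increases. In the identity

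$$2q\,a^\nu\rho_{tot}=(1+3\gamma)\rho_0-a^\nu\rho\,(3W-1),$$

the subtracted term is therefore strictly increasing once it is positive. There is exactly one transition.

**(ii) $w<-1$.** Here there is no initial interval, so $F_\lambda(a_1)>\max\{0,F_\lambda(a_2)\}$ whenever $(a_1,a_2)$ exists. Since $M=\rho_0$, condition (16) holds on a nonempty open interval of $\rho_0$ exactly when $\max\ell>2$. As $C\to0$ at fixed $x$,

$$\ell\to\frac{3(1-\kappa\zeta)(\gamma+\beta\zeta)}{\gamma+\zeta}.$$

This limit exceeds $2$ for small $\zeta$. It exceeds $3$ for small $\zeta$ if $\beta>1+\gamma\kappa$. We have kept $\kappa$ because the argument applies equally with interaction.

**Result 2.** *Without interaction there is no phantom epoch, and for $-1<w<0$ there is exactly one transition. For every $w<-1$, with or without interaction, three transitions occur for all sufficiently small $C$ and an open interval of $\rho_0$. The same holds for three dust crossings when $\gamma>0$ and $\beta>1+\gamma\kappa$.*

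## V. With Interaction

**(i) Solution for arbitrary $w$.** Put $\eta=z^{1/|1-m|}$. This equals $x_*/x$ for $m<1$ and $x/x_*$ for $m>1$. Then

$$\delta=\delta_*\,\eta^{e}\,[1-\chi(1-\eta)]^{-\alpha/n},\qquad (e,\chi)=\begin{cases}(-\beta/n,\ v_*),&m<1,\\ (m,\ 1-v_*),&m>1.\end{cases}$$

Expand the bracket binomially and substitute $a^\mu=(B/\kappa)\,z/(1-z)$ in (4). The terms are nonnegative and may be integrated one by one. We obtain

$$a^\nu\rho_r=\rho_0+\frac{3\delta_*}{|\mu|}\Big(\frac B\kappa\Big)^{\nu/\mu}\sum_{k=0}^\infty\frac{(\alpha/n)_k}{k!}\,\chi^k\sum_{j=0}^k(-1)^j\binom kj I_j ,\tag{17}$$

$$I_j=\begin{cases}\mathcal B(z;\,h_j,\,-\nu/\mu),&m<1,\\ \mathcal B(1-z;\,-\nu/\mu,\,h_j),&m>1,\end{cases}\qquad h_j=\frac\nu\mu+\frac{e+j}{|1-m|}.$$

Here $(\cdot)_k$ is the rising factorial, and $\mathcal B(z;c,d)=\int_0^zu^{c-1}(1-u)^{d-1}du$ is the incomplete beta function. Its first parameter is positive in both cases.

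Since $\alpha/n<1$, the $k$-th term is at most $\chi^k$ times the zeroth, with $0<\chi<1$. The series thus converges geometrically, with a relative error bound independent of $a$. Together with (8) and (9), it gives the $\{r,s\}$ trajectory for all parameters in (5).

**(ii) The phantom threshold.** The set $\{\ell<0\}$ is empty or a single interval $(a_-,a_+)$, with $a_+\le\infty$. For $m>1$ this holds because $S$ is monotonic. For $m<1$ it holds because the coefficients in (11) change sign at most twice and $S>0$ as $x\to0$.

So $F_0$ increases on $(a_-,a_+)$ and decreases elsewhere. By (10), the expansion is phantom exactly where $F_0>\nu M$, and this set is empty or a single interval.

To decide when it can be nonempty, put

$$b=-\beta=\alpha+w(1+\alpha).$$

By (6), $\sigma>0$ wherever $\zeta\le1$. Suppose that $b\le\gamma\kappa$. On the interval where $\zeta>1$,
$$c_s^2\le b\zeta\le\gamma z\le\gamma,$$
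so $\ell\ge0$ and $a^\nu\rho_{tot}\sigma=\nu M-F_0$ is nondecreasing there. This interval begins at $\zeta=1$ if $m<1$, and at $a=0$ if $m>1$. In either case $\nu M-F_0$ starts positive. Hence there is no phantom epoch.

Conversely, suppose that $\epsilon>0$ and $b>\gamma\kappa$. Then $m<1$ and $\mu=3(1+b)$. By continuity it suffices to find a point with $\sigma<0$ for $C=0$ and some $\rho_0\ge0$. We distinguish two cases.

*Case $b\le\gamma$.* Here $\mu\le\nu$. For any $C\ge0$, equation (6) gives, as $a\to\infty$,

$$a^{\mu}T'\to\frac{9B}{\kappa}\,\rho_*(1-v_*)(c_{s*}^2-\gamma),\qquad c_{s*}^2=\frac{b-\alpha\epsilon v_*}{\kappa}.\tag{18}$$

For $C=0$ the limit is positive. So $F_0=\int a^\nu T'\,d\ln a\to+\infty$, and $\sigma<0$ at late times.

*Case $b>\gamma$.* Here $\mu>\nu$. Take $C=\rho_0=0$. Then $\delta=\epsilon\rho^{-b}$ increases strictly to $\delta_*$, so

$$a^\nu\Big(\rho_r-\frac{3\delta_*}{\nu}\Big)=3\int_0^au^{\nu-1}(\delta-\delta_*)\,du$$

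is negative and decreasing. Meanwhile $a^\nu(\rho-\rho_*)=O(a^{\nu-\mu})\to0$. Thus $\rho_{tot}$ eventually lies below its limit $\rho_*+3\delta_*/\nu$, and it must increase somewhere.

**Result 3.** *Under (5), a solution has at most one phantom epoch. It has one if and only if $(a_-,a_+)$ exists and $F_0(a_+)>\nu M$. That epoch ends if and only if $F_0(\infty)<\nu M$. For given $\alpha,w,\gamma,\epsilon$, a phantom epoch occurs for some positive $C,B,\rho_0$ if and only if*

$$\epsilon>0\qquad\text{and}\qquad \alpha+w(1+\alpha)>\gamma(1-\epsilon).\tag{19}$$

*In particular, it never occurs for $w<-1$.*

**(iii) A permanent phantom epoch.** Take $\gamma=\frac13$, $\alpha=1$, $w=-\frac38$, $\epsilon=\frac12$ and $C<\frac15\,2^{-8/5}$. Then $b=\frac14$, $v_*<\frac16$ and $c_{s*}^2=\frac12-v_*>\frac13$. By (18), the expansion becomes phantom and stays so, for every $B$ and $\rho_0$.

There is no big rip, since $H$ has a finite limit. The squared adiabatic sound speed of the gas, $c_s^2=v+(\frac14-v)\zeta$, lies between $0$ and $\frac12$ throughout.

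**(iv) A transient phantom epoch with three transitions.** Take $\alpha=1$, $w=-\frac25$, $B=1$, and fix any $\gamma$ and $\rho_0$. Begin with the limiting value $\kappa=0$, for which

$$\rho=(C+a^{-6})^{1/2},\qquad \delta=a^{-12/5}/\rho,\qquad p=-C/\rho-\delta .$$

At $C=0$,
$$\rho_{tot}=\rho_0a^{-\nu}+a^{-3}+\frac{3a^{3/5}}{\nu+3/5},$$
which increases for large $a$. So there is a fixed $a_{\rm I}$ with $\sigma(a_{\rm I})<0$ for all small $C$.

Next put $a=C^{-1/6}\xi$. Then $\delta=C^{-1/10}\Delta(\xi)$, where $\Delta=\xi^{-12/5}(1+\xi^{-6})^{-1/2}$. As $C\to0$ at fixed $\xi$, the quantities $\rho$, $C/\rho$ and $\rho_0a^{-\nu}$ tend to zero. By (4) and (8),

$$\sigma\to\nu-\frac{\xi^\nu\Delta(\xi)}{\int_0^\xi u^{\nu-1}\Delta(u)\,du}.$$

The right side tends to $\frac{12}5$ as $\xi\to\infty$. For small $C>0$ there is therefore an $a_{\rm II}>a_{\rm I}$ with $\sigma(a_{\rm II})>2$.

Fix such a $C$. Both strict inequalities persist for small $\kappa>0$, and then $\sigma$ starts at $\nu$ and ends at $0$. The Universe decelerates, accelerates, becomes phantom, leaves the phantom phase, decelerates again, and finally accelerates. This solution has three transitions and two phantom crossings, the largest numbers allowed. By Result 2, both features are due to the interaction.

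**(v) Moderate coupling to radiation.** Let $\gamma=\frac13$, $-1<w<0$, $\alpha\le1$ and $\epsilon\le\frac23$. We show that there is exactly one transition. It suffices to show that $g$ has at most one zero for $\lambda=2$.

If $nm\le1$, the coefficient of $x^m$ in (13) is at least $C(2+\frac{10}3\kappa-3nm)>0$. The coefficients then change sign only once.

If $nm>1$, then $m>\frac12$ and $0<\beta<1$. Write

$$\Phi=\frac g{1+y}=\frac83\,y+f,\qquad f=Q-vE.\tag{20}$$

For $\zeta\ge1$ we have $1-z\le\frac23$, so $Q>0$. Also $E\le3\epsilon^2/(4\kappa)\le1$ and $v<y$. Hence $\Phi>0$ there.

For $\zeta<1$ we have $E\le0$. At fixed $v$, the function $f$ is a convex quadratic in $\zeta$ with constant term $3\alpha v-\frac13$. Therefore $\zeta\partial_\zeta f>f+\frac13-3v$. At a zero of $\Phi$ it follows that

$$-D\Phi=\tfrac83y-v(1-v)E+(1-m)\zeta\partial_\zeta f>\tfrac83my+(1-m)(\tfrac13-3v)>\tfrac13(1-m)(1-v)>0 .$$

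Every zero is crossed in the same direction, so there is at most one.

**(vi) The cases plotted in [7].** All four have $\gamma=\frac13$, $\alpha=C=1$, $\epsilon\le\frac12$ and $\theta=m-1\in\{\frac13,\frac23,1\}$. Here $\beta=1+2\theta$, and (20) reads

$$3\Phi=8y+2+6\zeta-3(1-z)\,[1+3\beta\zeta+3v(\zeta-1)] .$$

Since $v=1/(1+x)$, we have $v(\zeta-1)\le\frac12(\zeta-1)$. The square bracket is thus at most $K\zeta-\frac12$, where $K=\frac92+6\theta$. If this bound is nonpositive, then $\Phi>0$. Otherwise use $1-z\le1-\zeta/2$ and put $\zeta=1+d$ to get

$$3\Phi\ge8y+2-9\theta+\tfrac{21}4d+\tfrac32Kd^2 .$$

By convexity, $y=(1+d)^{-1/\theta}\ge\max\{0,1-d/\theta\}$. This gives the following lower bounds.

| $w$ | Lower bound on $3\Phi$ |
|---|---|
| $-2$ | $1-\frac{11}4d+\frac{63}4d^2$ |
| $-\frac53$ | $4-\frac{27}4d+\frac{51}4d^2$ |
| $-\frac43$ | $8\max\{0,1-3d\}-1+\frac{21}4d$ |

The two quadratics have negative discriminant, and the last expression is at least $\frac34$. So $\ell<2$ at all times. For every positive $B$ and $\rho_0$, these models therefore have exactly one transition and exactly one dust crossing. By Result 3 they have no phantom epoch.

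## VI. Discussion

The expansion history of the mixture is controlled by the elementary function $\ell$. Throughout the range (5), the Universe starts by decelerating, makes one or three transitions, has at most one phantom epoch, and approaches de Sitter space. Condition (16) decides the number of transitions, and (19) is the exact threshold for phantom solutions to exist. The series (17) extends the three special solutions of [7] to arbitrary $w$.

These results also change the reading of the statefinder diagrams. In [7] the region $r<1$, $s>0$ was called a phantom era. However,

$$r-1=-\frac{3\,p_{tot}'}{2\,\rho_{tot}},$$

so that region only indicates a total pressure that is negative and rising. A trajectory passes through $(r,s)=(1,0)$ whenever a nonzero total pressure is stationary. Loops near this point therefore need not signal either $\dot H>0$ or renewed deceleration, and for the plotted parameters they signal neither. For $w<-1$ and $\epsilon>0$ the gas alone does have $\rho+p<0$ at early times, but the second fluid always compensates. Phantom expansion requires $-1<w<0$ together with interaction.

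We have not treated $C<0$, $\alpha<0$, or couplings outside $0\le\epsilon<1$. The analysis concerns the homogeneous background only. Whether any of these solutions meets the strong constraints from the matter power spectrum [20] is a separate question.
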